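\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\Pb}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Br}{\overline B_r}

\title{A Short Proof of the Foss--Korshunov Bounds\\
for Large Delays in Multi-Server Queues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Foss and Korshunov bounded the tail of the stationary waiting time in the
$GI/GI/s$ FCFS queue from above and below by powers of the residual service
time tail. We give a short proof of both bounds under the original
hypotheses. The lower bound comes from counting the work that $k$ servers can
do. The upper bound comes from a coupling in which the waiting time is at most
an order statistic of the waiting times in $s$ single-server queues. The
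coupling has no error term, and it lowers the constant in the upper bound by
the factor $(k+1)^{s-k}$, where $k$ is the integer part of the load.

The criterion for finiteness of moments of the waiting time follows as well.
\end{abstract}

\noindent\emph{Key words:} FCFS multi-server queue; stationary waiting time;
subexponential distribution; coupling; moments.

\noindent\emph{MSC:} Primary 60K25; Secondary 90B22, 60F10.

\section{Introduction and main results.}\label{intro}

Customers arrive at epochs $0=T_1\le T_2\le\cdots$ at an initially empty
station with $s$ identical servers, and are served first-come-first-served
(FCFS). The interarrival times are i.i.d.\ with mean $a\in(0,\infty)$. The
service times $\sigma_1,\sigma_2,\ldots$ are i.i.d., independent of the
arrivals, and have distribution $B$ with finite mean $b$ and unbounded
support. The load $\rho=b/a$ satisfies $\rho<s$. We write
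$\overline B=1-B$, and define the residual distribution $B_r$ by
\[
\Br(x)=\frac1b\int_x^\infty\overline B(y)\,dy,\qquad x\ge0.
\]

Let $D_n$ be the waiting time of customer $n$. Each customer goes to the
server that first finishes with the earlier customers. Thus the starting
times $T_n+D_n$ are non-decreasing in $n$, and, for every $t\ge T_n$,
\begin{equation}\label{fcfs}
\#\{l<n:\ T_l+D_l+\sigma_l>t\}\le s-1
\quad\Longrightarrow\quad T_n+D_n\le t.
\end{equation}
For each $x$, the probabilities $\Pb\{D_n>x\}$ increase to $\Pb\{D>x\}$,
where $D$ is the stationary waiting time \cite{KW}.

A distribution $G$ on $[0,\infty)$ is \emph{subexponential} if
$\overline{G*G}(x)\sim2\overline G(x)$ as $x\to\infty$. Every such $G$ is
\emph{long-tailed}: $\overline G(x-y)\sim\overline G(x)$ for each fixed $y$
(see \cite{FKZ}). For a single server, the tail of the waiting time is given
by the Pakes--Veraverbeke theorem \cite{P,V}, \cite[Theorem 5.2]{FKZ}. We use
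it in this form: if $B_r$ is subexponential and $c>b$, then
\begin{equation}\label{PV}
\Pb\Bigl\{\sup_{n\ge0}\sum_{h=1}^n(\sigma_h-c)>x\Bigr\}
\sim\frac{b}{c-b}\,\Br(x)\quad\text{as }x\to\infty.
\end{equation}

With several servers, the tail depends on the integer part $k$ of $\rho$.
Informally, $s-k$ long services leave only $k$ servers for the other
customers, and $k$ servers cannot keep up. Scheller-Wolf and Vesilo \cite{SV}
studied this effect on the moments of $D$. Foss and Korshunov treated the
tail for $s=2$ in \cite{FK06}, and for all $s$ in \cite[Theorem 1.6]{FK}. Our
aim is a simple proof of the latter result, which we obtain in the following
slightly stronger form.

\begin{theorem}\label{main}
Let $k\in\{0,1,\ldots,s-1\}$.

\emph{(i)} If $\rho>k$, then, for every $\delta>0$,
\[
\Pb\{D>x\}\ge\frac{\rho^{s-k}+o(1)}{(s-k)!}\,
\Br^{\,s-k}\Bigl(\frac{\rho+\delta}{\rho-k}\,x\Bigr)
\quad\text{as }x\to\infty.
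\]

\emph{(ii)} If $\rho<k+1$ and $B_r$ is subexponential, then
\[
\Pb\{D>x\}\le\binom sk\Bigl(\frac{\rho}{k+1-\rho}+o(1)\Bigr)^{s-k}
\Br^{\,s-k}(x)\quad\text{as }x\to\infty.
\]
\end{theorem}

Part (i) is exactly the lower bound of \cite{FK}. The upper bound there has
$(k+1)\rho$ in place of $\rho$ in the numerator, and $\Br((1-\delta)x)$ in
place of $\Br(x)$, so it is implied by (ii). We prove (i) in
Section~\ref{lower} and (ii) in Section~\ref{upper}. Apart from the classical
facts recalled above, the proofs are self-contained.

Most of the work in \cite{FK} goes into the upper bound. After a reduction to
constant interarrival times, the total workload of any $k+1$ servers is
compared with that of $k+1$ single-server queues, up to a light-tailed error.
Controlling this error takes a law of large numbers for overloaded
multi-server queues, a multi-step drift estimate, and an analysis of a
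skeleton of the workload process. The same method is used for redundancy
systems in \cite{RBB}. We replace all of it by the next theorem, proved in
Section~\ref{majorant}. It holds for any load and any service time
distribution.

\begin{theorem}\label{coupling}
Let $1\le d\le s$. Take $s$ initially empty FCFS single-server queues, each
of which receives one job at each of the epochs $T_d,T_{2d},T_{3d},\ldots$
Let the lengths of all these jobs be i.i.d.\ with distribution $B$ and
independent of the arrivals. Denote by $U_{j,i}$ the waiting time of the
$j$th job in queue $i$, and by $U_{j,(d)}$ the $d$th smallest of
$U_{j,1},\ldots,U_{j,s}$. The $s$-server queue can be realised on the same
probability space, with the same epochs $T_n$, so that almost surely
\[
D_{jd}\le U_{j,(d)}\quad\text{for all }j\ge1.
\]
\end{theorem}

With $d=k+1$, each single-server queue has load $\rho/(k+1)$, and
$U_{j,(d)}$ exceeds $x$ only if $s-k$ of the waiting times do. This accounts
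for both the exponent and the constant in (ii).

Several ingredients come from earlier work. The idea of bounding the delay by
an order statistic of single-server delays is due to Foss and Korshunov
\cite{FK}. For constant interarrival times, the case $d=1$ of
Theorem~\ref{coupling} is in \cite{FK06,FK}. Handing out service times in the
order in which services begin, and showing that FCFS then begins each service
earliest, is the classical way to compare disciplines; see Wolff \cite{W87},
Foss \cite{F81}, \cite[Chapter XII]{A} and \cite{CK}. Steps 1 and 3 in
Section~\ref{majorant} are versions of that argument. Our auxiliary queues
also carry jobs that correspond to no customer, a device suggested by the
artificial arrivals of Gamarnik and Goldberg \cite{GG}. What we add is to
offer $s$ jobs for every $d$ customers and keep the $d$ that start first.

In the lower bound, the big-jump event and the estimate of its probability
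follow \cite{FK}. The simplification is Lemma~\ref{work}, which makes it
unnecessary to follow the evolution of an overloaded system. According to
\cite{FK}, a related lower bound appears in \cite{SV}, where the finiteness
of moments is proved by comparison with a semi-cyclic discipline; we rely on
that account of \cite{SV}.

The same estimates give the moment criterion stated in \cite{FK} and traced
there to \cite{SV}. Its proof is in Section~\ref{moments}.

\begin{theorem}\label{mom}
Let $k<\rho<k+1$ with $k\in\{0,\ldots,s-1\}$, and let $\gamma>0$. Then
$\E D^\gamma<\infty$ if and only if the minimum of $s-k$ independent random
variables with distribution $B_r$ has a finite moment of order $\gamma$.
\end{theorem}

The description in \cite{FK} of the most likely path to a large delay (the
principle of $s-k$ big jumps) is a separate result, which we do not treat.

\section{The lower bound.}\label{lower}

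We begin with a deterministic condition for a long wait.

\begin{lemma}\label{work}
Let $n>N\ge1$ and $x\ge0$. Suppose that $T_l+\sigma_l>T_n+x$ for at least
$s-k$ indices $l<n-N$, and that
\begin{equation}\label{toomuch}
\sum_{j=1}^N\sigma_{n-j}>
k\Bigl(x+T_n-T_{n-N}+\max_{1\le j\le N}\sigma_{n-j}\Bigr).
\end{equation}
Then $D_n>x$.
\end{lemma}

\begin{proof}
Suppose $D_n\le x$. Then customers $1,\ldots,n$ all start by time $T_n+x$.
A customer $l<n-N$ with $T_l+\sigma_l>T_n+x$ holds its server beyond that
time, so none of the customers $l+1,\ldots,n$ uses this server. Such
customers therefore occupy at least $s-k$ distinct servers, which leaves at
most $k$ servers for customers $n-N,\ldots,n-1$. These $N$ services all take
place between the times $T_{n-N}$ and $T_n+x+\max_{1\le j\le N}\sigma_{n-j}$.
This contradicts \eqref{toomuch}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
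Put $m=s-k$, $\kappa=(\rho+\delta)/(\rho-k)$ and
$\theta=(k+\delta/2)/(b-ka)$. The inequalities
\begin{equation}\label{theta}
\theta b>k(1+\theta a'),\qquad 1+\theta a'<\kappa
\end{equation}
hold for $a'=a$, so we may fix $a'>a$ for which they still hold. Let
$N=\lceil\theta x\rceil$ and $n>N$, and consider the events
\begin{align*}
A&=\{\sigma_{n-j}>x+ja'\text{ for exactly $m$ indices $j$ with }N<j<n\},\\
G&=\{T_n-T_{n-j}\le ja'\text{ for all $j$ with }N\le j<n\},\\
H&=\Bigl\{\sum_{j=1}^N\sigma_{n-j}>
k\Bigl(x+Na'+\max_{1\le j\le N}\sigma_{n-j}\Bigr)\Bigr\}.
\end{align*}
They are independent, and by Lemma~\ref{work} their intersection implies
$D_n>x$.

As $x\to\infty$, both $\Pb(G)$ and $\Pb(H)$ tend to $1$ uniformly in $n$. For
$G$ this is the strong law of large numbers. For $H$ it follows from the
first inequality in \eqref{theta}: after division by $x$, the sum tends to
$\theta b$ and, since $b<\infty$, the maximum tends to $0$ in probability.

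Let $q_j=\overline B(x+ja')$. Then $\sum_{j\ge1}q_j\le(b/a')\Br(x)\to0$, and
\[
\Pb(A)\ge\Bigl(1-\sum_{j\ge1}q_j\Bigr)
\sum_{N<j_1<\cdots<j_m<n}q_{j_1}\cdots q_{j_m}.
\]
Letting $n\to\infty$, we obtain
\[
\Pb\{D>x\}\ge\frac{1-o(1)}{m!}
\sum_{\substack{j_1,\ldots,j_m>N\\ \text{distinct}}}q_{j_1}\cdots q_{j_m}.
\]
Sum over the indices one at a time. Each must avoid at most $m-1$ values, and
$q_j$ is non-increasing in $j$. So each summation contributes a factor of at
least
\[
\sum_{j\ge N+m}q_j\ge\frac b{a'}\,\Br\bigl(x+(N+m)a'\bigr)
\ge\frac b{a'}\,\Br(\kappa x),
\]
where the last step holds for large $x$ by the second inequality in
\eqref{theta}. Hence
\[
\liminf_{x\to\infty}\frac{\Pb\{D>x\}}{\Br^{\,m}(\kappa x)}
\ge\frac{(b/a')^m}{m!},
\]
and it remains to let $a'\downarrow a$.
\end{proof}

\section{The majorant: proof of Theorem \ref{coupling}.}\label{majorant}

Call the $j$th job in queue $i$ job $(j,i)$, and call the $s$ jobs that
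arrive at time $T_{jd}$ \emph{batch} $j$. Let $X_{j,i}$ be the length of job
$(j,i)$ and $S_{j,i}=T_{jd}+U_{j,i}$ its starting time, so that
\[
S_{1,i}=T_d,\qquad S_{j+1,i}=\max\bigl(T_{(j+1)d},\,S_{j,i}+X_{j,i}\bigr).
\]
List all jobs in order of their starting times, breaking ties first by $j$
and then by $i$. The jobs of any one queue appear in their natural order.
Every job has finitely many predecessors, because $T_{jd}\to\infty$ almost
surely.

\emph{Keep} a job if fewer than $d$ jobs of its batch precede it in the list.
Thus exactly $d$ jobs are kept from each batch. Let $t_n$ be the starting
time of the $n$th kept job, and let $\sigma_n$ be its length. We use
$\sigma_n$ as the service time of customer $n$ in the $s$-server queue.

\medskip\noindent
\emph{Step 1: the $\sigma_n$ are i.i.d.\ with distribution $B$ and
independent of the arrivals.}
A change in $X_{j,i}$ can move only the later jobs of queue $i$, and these
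always come after $(j,i)$ in the list. So the part of the list up to and
including $(j,i)$ does not depend on $X_{j,i}$, and neither does the choice
of kept jobs in that part. Let $C$ be any event determined by the arrivals
and $\sigma_1,\ldots,\sigma_{n-1}$. Then
$C\cap\{\text{the $n$th kept job is }(j,i)\}$ is independent of $X_{j,i}$.
Summing over $(j,i)$ gives $\Pb(C\cap\{\sigma_n\le y\})=\Pb(C)B(y)$, as
required.

\medskip\noindent
\emph{Step 2: $t_n\ge T_n$ and $t_{jd}\le T_{jd}+U_{j,(d)}$.}
One of the first $n$ kept jobs belongs to a batch with number $j\ge n/d$.
Hence $t_n\ge T_{jd}\ge T_n$.

Next, the $d$th smallest starting time in batch $j$ is $T_{jd}+U_{j,(d)}$.
It is non-decreasing in $j$, because each $S_{j,i}$ is. So all $jd$ jobs kept
from batches $1,\ldots,j$ start by this time, which is the second inequality.

\medskip\noindent
\emph{Step 3: $T_n+D_n\le t_n$.}
We use induction on $n$, and assume the inequality for all $l<n$. If $l<n$
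and $T_l+D_l+\sigma_l>t_n$, then $t_l\le t_n<t_l+\sigma_l$. In other words,
the $l$th kept job is in service at time $t_n$. Each single-server queue has
at most one such job. The queue of the $n$th kept job has none, since its
earlier jobs are complete by time $t_n$. So there are at most $s-1$ such
indices $l$. As $t_n\ge T_n$, \eqref{fcfs} gives $T_n+D_n\le t_n$.

\medskip
Steps 2 and 3 yield $D_{jd}\le t_{jd}-T_{jd}\le U_{j,(d)}$. \qed

\section{The upper bound.}\label{upper}

The single-server queues share their arrivals, so their waiting times are
dependent. Splitting off the fluctuations of the arrivals gives the following
bound, valid for every $B$.

\begin{lemma}\label{general}
Let $k\in\{0,\ldots,s-1\}$ and $b<c<(k+1)a$. Let $F$ be the distribution of
$M=\sup_{n\ge0}\sum_{h=1}^n(\sigma_h-c)$. There is a random variable
$\eta\ge0$, with $\E e^{\beta\eta}<\infty$ for some $\beta>0$, such that
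\begin{equation}\label{bound}
\Pb\{D>x\}\le\binom sk\,\E\,\overline F^{\,s-k}(x-\eta)
\quad\text{for all }x\ge0.
\end{equation}
\end{lemma}

\begin{proof}
Apply Theorem~\ref{coupling} with $d=k+1$, and put
$\xi_h=c-(T_{(h+1)d}-T_{hd})$. Unfolding the recursion for $S_{j,i}$ gives
\[
U_{j,i}=\max_{1\le l\le j}\sum_{h=l}^{j-1}(X_{h,i}-c+\xi_h)
\le\max_{1\le l\le j}\sum_{h=l}^{j-1}(X_{h,i}-c)
+\max_{1\le l\le j}\sum_{h=l}^{j-1}\xi_h
=:M_{j,i}+\eta_j .
\]
The variables $M_{j,1},\ldots,M_{j,s},\eta_j$ are independent. Reversing the
order of summation shows that $M_{j,i}$ is stochastically at most $M$, and
that $\eta_j$ is stochastically at most $\eta=\sup_{n\ge0}\sum_{h=1}^n\xi_h$.
If $D_{jd}>x$, then at least $s-k$ of the $M_{j,i}$ exceed $x-\eta_j$.
Condition on $\eta_j$, take a union bound over the $\binom sk$ sets of $s-k$
queues, and let $j\to\infty$. This proves \eqref{bound}.

The $\xi_h$ are i.i.d., bounded above, and have mean $c-da<0$. Hence
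$\E e^{\beta\xi_1}<1$ for some $\beta>0$, and then
$\E e^{\beta\eta}\le\sum_{n\ge0}(\E e^{\beta\xi_1})^n<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Fix $c\in(b,(k+1)a)$. By \eqref{PV},
$\overline F(x)\sim\frac b{c-b}\Br(x)$, so $F$ is long-tailed. Put
$\varepsilon=\beta/(s-k)$, and choose $u_0$ such that
$\overline F(u)\le e^\varepsilon\overline F(u+1)$ for all $u\ge u_0$.
Iterating this inequality $\lceil y\rceil$ times, we get
\[
\overline F(x-y)\le\frac{\overline F(\max(x-y,u_0))}{\overline F(u_0)}
\le\frac{e^{\varepsilon(y+1)}}{\overline F(u_0)}\,\overline F(x)
\quad\text{for all }x,y\ge0.
\]
Thus $\bigl(\overline F(x-\eta)/\overline F(x)\bigr)^{s-k}$ is bounded by a
constant times $e^{\beta\eta}$, and it tends to $1$ as $x\to\infty$. By
\eqref{bound} and dominated convergence,
\[
\limsup_{x\to\infty}\frac{\Pb\{D>x\}}{\Br^{\,s-k}(x)}
\le\binom sk\Bigl(\frac b{c-b}\Bigr)^{s-k}.
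\]
Letting $c\uparrow(k+1)a$ completes the proof.
\end{proof}

\section{Moments: proof of Theorem \ref{mom}.}\label{moments}

Put $m=s-k$. The condition in the theorem says that
$I:=\int_0^\infty x^{\gamma-1}\Br^{\,m}(x)\,dx$ is finite. It is necessary by
Theorem~\ref{main}(i).

Conversely, let $I<\infty$ and fix $b<c'<c<(k+1)a$. Take i.i.d.\ exponential
variables $e_h$ with mean $c'$, independent of the service times. In the
notation of Lemma~\ref{general}, $M\le M^*+\zeta$, where
\[
M^*=\sup_{n\ge0}\sum_{h=1}^n(\sigma_h-e_h),\qquad
\zeta=\sup_{n\ge0}\sum_{h=1}^n(e_h-c).
\]
Since $\E e^{\beta(e_1-c)}<1$ for small $\beta>0$, the variable $\zeta$ has a
finite exponential moment, just as $\eta$ does. By \eqref{bound},
\[
\Pb\{D>3x\}\le\binom sk
\Bigl[\bigl(\Pb\{M^*>x\}+\Pb\{\zeta>x\}\bigr)^m+\Pb\{\eta>x\}\Bigr].
\]
So it suffices to show that $x^{\gamma-1}\Pb\{M^*>x\}^m$ is integrable.

By the Pollaczek--Khinchine formula (see \cite{A}), $M^*$ is distributed as a
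sum of $\nu$ independent variables with distribution $B_r$, where $\nu$ is
independent of them and $\Pb\{\nu=n\}=(1-b/c')(b/c')^n$ for $n\ge0$. Hence
$\Pb\{M^*>x\}\le\E[\nu\Br(x/\nu);\,\nu\ge1]$. Jensen's inequality now gives
\[
\int_0^\infty x^{\gamma-1}\Pb\{M^*>x\}^m\,dx
\le\E\Bigl[\nu^m\int_0^\infty x^{\gamma-1}\Br^{\,m}(x/\nu)\,dx;\ \nu\ge1\Bigr]
=I\,\E\nu^{m+\gamma}<\infty. \qquad\qed
\]

\end{document}
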